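\documentclass[amsmath,amssymb,aps,prl,twocolumn]{revtex4-1}
\usepackage{bm,physics}
\newcommand{\sect}[1]{\textit{#1} ---}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Proof of a delocalization transition in infinitesimally disordered flat bands in two and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all bands flat lattices with infinitesimal onsite disorder can undergo a localization-delocalization transition in every dimension $d\ge2$.
The transition is driven by the angles of the local unitary transformations that generate the lattice.
For these lattices and this type of disorder it was previously known only numerically, and only in $d=3$.
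At small angles wave packets stay exponentially localized for all times.
On an open set of larger angles the disorder creates a Hall plateau inside the topologically trivial flat band.
The mean square displacement is then unbounded, and higher moments reach power law values along a sequence of times.
We give two constructions, both breaking time reversal symmetry.
One has box disorder, $d+1$ angles and a large unit cell.
The other has only two bands and a bimodal disorder distribution.
The results hold for the scale free model and for all sufficiently small nonzero disorder strengths.
\end{abstract}

\maketitle

\sect{Introduction}
Destructive interference can remove the dispersion of a lattice band and confine its eigenstates to finitely many sites~\cite{sutherland,leykam}.
In an \emph{all bands flat} (ABF) lattice this happens in every band, and a particle cannot propagate.
A flat band has no energy scale of its own, so even the weakest disorder reorganizes its eigenstates completely.

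In this Letter we ask whether such disorder can provably restore propagation.
Delocalization in disordered ABF lattices was first seen numerically in three dimensions~\cite{goda,nishino}.
\v{C}ade\v{z}, Kim, Andreanov and Flach~\cite{cadez} generated manifolds of ABF lattices by local unitary transformations (LUT) and reduced infinitesimal onsite disorder to a scale free model.
Their numerics for two band lattices show an angle driven metal-insulator transition in $d=3$, and localization in $d=1,2$.
In $d=2$, transitions were later found numerically with spin-orbit coupling~\cite{kim,fu}.
Critical states were reported at band touchings~\cite{chalker} and for disorder comparable to the gaps~\cite{yin}.
Disorder can also generate topology~\cite{li}, an effect studied in ABF models~\cite{zuo} and impurity bands~\cite{seth}.
Closest to our mechanism, Liu \textit{et al.}~\cite{liu} used numerics and the spectral localizer to find extended states with opposite Chern numbers in a trivial dispersive band lying between two Chern bands.
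They asked for a two band example.

The available proofs of delocalization do not cover the scale free model.
The recent preprint on extended states in the Anderson model~\cite{openai} needs disorder that is weak relative to a bandwidth, which here is zero.
Topological proofs~\cite{bellissard,gks,becker,panati} start from Chern bands of the clean system, whereas bands generated by LUT are trivial.

We show that the disorder itself can supply the missing Chern bands.
In suitable ABF lattices the projected disorder self-averages, in all but rare unit cells, to a gapped band structure with nonzero Chern numbers.
We prove that the rare cells do not destroy the resulting Hall plateau, and that the plateau forces wave packets to spread.
Together with localization at small angles, this establishes an angle driven transition in $d=3$ and also in $d=2$.

\sect{All bands flat Hamiltonians}
Each unit cell $x\in\mathbb Z^d$ holds $\nu$ orbitals.
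An LUT rotates two orthonormal modes $a,b$, taken from one cell or from adjacent cells~\cite{cadez}.
In momentum space it reads
\begin{equation}
U=\begin{pmatrix}
\cos\theta\,e^{i\varphi}&\sin\theta\,e^{i(\bar\varphi-k_j)}\\
-\sin\theta\,e^{-i(\bar\varphi-k_j)}&\cos\theta\,e^{-i\varphi}
\end{pmatrix},
\end{equation}
where $j$ is its direction and $k_0=0$.
Let $\cU$ be a finite product of LUT and of unitaries acting identically within each cell.
Let $P_a$ project on a fixed set of orbitals of each cell.
We put
\begin{equation}
P=\cU P_a\cU^\dagger,\qquad Q=1-P .
\end{equation}
The Hamiltonian $\Delta Q$ has finite range and flat bands at $0$ and $\Delta$, spanned by compact orthonormal states.

Both constructions use one building block from Ref.~\cite{cadez}.
It is $V=U_3U_2U_1$, where $U_i$ has direction $i-1$, angle $\pi/4$ and zero phases:
\begin{align}
\sqrt8\,V_{11}&=1-e^{-ik_1}-e^{-ik_2}(1+e^{ik_1}),\notag\\
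\sqrt8\,V_{12}&=1+e^{-ik_1}+e^{-ik_2}(1-e^{ik_1}).\label{eq:V}
\end{align}
Comparing moduli shows that either entry can vanish only at $k_1=\pm\pi/2$.
The zeros of $V_{11}$ are $K_\pm=(\pm\pi/2,0)$, and those of $V_{12}$ are $(\pm\pi/2,\pi)$.
At each zero the $k_1$ derivative is real and nonzero while the $k_2$ derivative is not real.
The zeros are thus nondegenerate, with winding number $\pm1$.

Write the eigenvalues of $V$ as $e^{\pm i\omega}$, $\omega\in[0,\pi]$.
Since $\cos k_1+\cos k_2+\cos(k_2-k_1)\in[-3/2,3]$,
\begin{equation}
|\cos\omega|=|\mathrm{Re}\,V_{11}|\le\frac{5}{4\sqrt2}<\cos\frac\pi8 .\label{eq:omega}
\end{equation}
Hence $\im V=(V-V^\dagger)/2i$ has two separated bands $\pm\sin\omega$.
At the zeros of $V_{12}$ we have $V_{11}=(1\pm i)/\sqrt2$.
The Bloch vector of $\im V$ therefore passes the north pole exactly once, and its bands have Chern numbers $\pm1$.
These are the Floquet bands of the driven honeycomb lattice of Ref.~\cite{kitagawa}.

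\sect{Scale free model and main result}
We add onsite disorder $WD$.
The diagonal matrix $D$ has independent, identically distributed entries $\varepsilon_\alpha\in[-1,1]$, one per orbital, with density at most $\rho$, where $\rho\ge1$.
In units of $W$,
\begin{equation}
H=D+\Lambda Q,\qquad \Lambda=\Delta/W\ge4 .
\end{equation}
For nonreal $z$ and $\Lambda\to\infty$, the resolvent $G=(H-z)^{-1}$ converges in norm to $P(PDP-z)^{-1}P$.
We include this limit, the scale free model, as the case $\Lambda=\infty$.
There $f(H)$ means $f(PDP)P$.

Let $\Theta$ be the spectral projector of $H$ on $[-1,1]$, the broadened lower band, and let $F_E$ be the Fermi projector.
We write $A_{xy}$ for the $\nu\times\nu$ blocks of an operator, $\EE$ for the disorder average, and $\HS$ for the Hilbert-Schmidt norm.
Wave packets launched from one cell into the lower band are described by
\begin{equation}
\begin{gathered}
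I_t(x)=\EE\|(e^{-iHt}\Theta)_{x0}\|_\HS^2,\\
M_\ell(t)=\sum_x|x|^\ell I_t(x).
\end{gathered}
\end{equation}

A random operator is covariant if translating it is the same as translating the disorder.
For such operators let $\tau(A)=\EE\,\mathrm{tr}A_{00}$ and $\|A\|_2^2=\tau(A^\dagger A)$.
Let $X_j$ be the cell coordinates.
A covariant projector with $\|[X_j,\Pi]\|_2<\infty$ has the Chern number
\begin{align}
\Ch(\Pi)&=-2\pi i\,\tau\big(\Pi\,[[X_1,\Pi],[X_2,\Pi]]\big)\notag\\
&=4\pi\sum_o\EE\,\im\langle X_1v_o|\Pi|X_2v_o\rangle ,\label{eq:Ch}
\end{align}
where $v_o=\Pi|o\rangle$ and $o$ runs over the orbitals of cell $0$.
$\Ch(F_E)$ is the Hall conductance per lattice plane.

\emph{Theorem.}
For every $d\ge2$ there is a family of ABF lattices, parametrized by LUT angles $\theta_i$, in each of two classes:
\begin{itemize}
\item[(A)] box disorder on $[-\frac12,\frac12]$, $d+1$ angles, large $\nu$;
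\item[(B)] $\nu=2$, finitely many angles, and a fixed bimodal distribution with bounded density.
\end{itemize}
For each family there is $\Lambda_0<\infty$ such that the following holds for all $\Lambda\in[\Lambda_0,\infty]$.

(i) For small angles, $I_t(x)\le Ce^{-|x|}$ at all times.

(ii) On a nonempty open set of angles there is a mobility gap in which $\Ch(F_E)$ lies within $1/2$ of $+1$ or of $-1$.
In $d=2$ it equals $\pm1$.
Moreover
\begin{equation}
\sup_tM_2(t)=\infty,\qquad
\limsup_{t\to\infty}\frac{M_\ell(t)}{t^{(\ell-2)/(d+2)}}>0\label{eq:main}
\end{equation}
for $2<\ell<d+4$.
In class (A) the open set contains all angles with $\theta_1=\theta_2=\theta_3=\pi/4$ and $\sum_{i>3}|\theta_i|\le\pi/8$.

Here a mobility gap is an energy interval on which $\EE\|G_{x0}\|^{1/4}$ decays exponentially, uniformly as $\im z\to0$.

We use four known facts.
The first three hold for $D$ plus any bounded self-adjoint operator, with constants independent of that operator.
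The bounds we draw from them therefore pass to $\Lambda=\infty$.

(F1) The average of $|G_{\alpha\beta}|^{1/2}$ over $\varepsilon_\alpha$ and $\varepsilon_\beta$ alone is at most $C\rho$~\cite{am,aw}.

(F2) For a bounded open interval $J$, the average of $\sup_t|\langle\alpha|e^{-iHt}1_J(H)|\beta\rangle|$ is at most a constant times $\liminf_{y\downarrow0}\int_J\EE|G_{\alpha\beta}(E+iy)|^{1/4}dE$ (Ref.~\cite{aw}, Chap.~7).

(F3) For $\im z>0$, every $2\times2$ principal minor of $\im G$ has average at most $\pi^2\rho^2$~\cite{minami}.

(F4) In $d=2$, $\Ch(\Pi)$ is an integer~\cite{bellissard}.
In any $d$, for projectors with exponentially decaying kernels, it is invariant under smooth deformations and under covariant, exponentially decaying partial isometries.
For periodic projectors it is the Chern number on the $(k_1,k_2)$ torus~\cite{psb}.
In particular $\Ch(P)=0$.

\sect{Localization at small angles}
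We begin with a decoupling inequality, obtained by resampling as in Ref.~\cite{aenss}.
Let $\cS$ consist of one or two cells, and let $\Phi\ge0$ depend only on the energies in $\cS$.
Then
\begin{equation}
\EE\big[\Phi\|G_{\cS0}\|^{1/4}\big]\le C\rho\nu\,(\EE\Phi^2)^{1/2}\sum_{c\in\cS}g(c),\label{eq:dec}
\end{equation}
where $g(x)=\EE\|G_{x0}\|^{1/4}$ and $C$ is absolute.
To see this, redraw the energies in $\cS$ independently, obtaining $D'$ and $G'$.
The identity $G=G'+G(D'-D)G'$ gives
\[
\|G_{\cS0}\|\le(1+2\|G_{\cS\cS}\|)\,\|G'_{\cS0}\| .
\]
The last factor does not depend on the original energies in $\cS$.
We average over these first, using the Cauchy-Schwarz inequality and (F1) for each entry of $G_{\cS\cS}$.
Since $G'$ has the same law as $G$, Eq.~\eqref{eq:dec} follows.

At zero angles $\cU$ acts within cells, so the resolvent $G^0$ is block diagonal.
The unitary $\cV=\cU(\theta)\cU(0)^\dagger$ has a fixed range $r$, and $\|\cV-1\|\le\vartheta=\sum_i|\theta_i|$.
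From $Q(\theta)=\cV Q(0)\cV^\dagger$ we get
\begin{equation}
G=\cV G^0\cV^\dagger-\cV G^0[\cV^\dagger,D]\,G .\label{eq:inter}
\end{equation}
The large parameter $\Lambda$ has dropped out of the coupling, whose norm is at most $2\vartheta$.
We expand Eq.~\eqref{eq:inter} in blocks and apply Eq.~\eqref{eq:dec} to each product $\|G^0_{cc}\|^{1/4}\|G_{c'0}\|^{1/4}$, with $\cS=\{c,c'\}$.
This gives
\[
g(x)\le C\,1_{|x|\le2r}+C\vartheta^{1/4}\!\!\sum_{|y-x|\le2r}\!\!g(y),
\]
with $C$ independent of $z$ and $\Lambda$.
The function $g$ is bounded by $|\im z|^{-1/4}$, so the inequality can be iterated.
For small $\vartheta$ the result is $g(x)\le Ce^{-|x|}$, uniformly in $z$ and $\Lambda$.
Fact (F2) with $J=(-2,2)$ proves (i).
The argument applies to every LUT manifold, including those of Ref.~\cite{cadez}.

\sect{Hall plateau from typical unit cells}
Divide the disorder configurations of a single cell into \emph{good} and \emph{bad} ones, the latter having probability $q$.
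Let $D^\circ$ be obtained from $D$ by replacing each bad cell with one fixed good configuration.
The superscript $\circ$ marks quantities built from $D^\circ$.

\emph{Criterion.}
Let $P$ have range $r\ge1$.
Suppose that $PD^\circ P$, acting on the lower band, never has spectrum within a distance $\gamma\le1$ of some $E_0\in[-1,1]$.
Suppose also that its projector below $E_0$ has Chern number $\mathcal C$.
Put $Z=2\nu r\rho/\gamma$.
There is an exponent $b$, depending only on $d$, such that if
\begin{equation}
q\le Z^{-b},\qquad\Lambda\ge Z^b,\label{eq:crit}
\end{equation}
then $|E-E_0|\le\gamma/2$ is a mobility gap of $H$, in which $|\Ch(F_E)-\mathcal C|\le1/2$.

In the proof, constants depend only on $d$.
Let $z$ lie on the rectangle $\Gamma$ with corners $-2\pm i$ and $E\pm i$.
With $S=P+(1+\Lambda)^{-1/2}Q$ we have
\[
G^\circ=SA^{-1}S,\qquad A=S(D^\circ-z)S+1-S^2 .
\]
The operator $A$ has range $2r$ and differs from $P(D^\circ-z)P+Q$ by $O(\Lambda^{-1/2})$.
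Thus $\|A\|\le C$ and $\|A^{-1}\|\le4/\gamma$.
For $|u|\le1/r$, conjugation with $e^{u\cdot X}$ changes $A$ and $S$ by at most $Cr^{d+1}|u|$.
This gives the Combes-Thomas bound
\begin{equation}
\|G^\circ_{xy}\|\le(C/\gamma)\,e^{-\mu|x-y|},\qquad\mu=\gamma/(Cr^{d+1}).\label{eq:CT}
\end{equation}
The projector $F_E^\circ=-\oint_\Gamma G^\circ dz/2\pi i$ therefore decays exponentially and is smooth in $(1+\Lambda)^{-1/2}$.
By (F4), $\Ch(F_E^\circ)=\mathcal C$.

We restore the bad cells along the lines of Refs.~\cite{aizenman,ag}, with their rarity as the small parameter.
Let $a(x-y)$ be the fourth root of the bound \eqref{eq:CT}, and put $h(x)=\EE\|(G-G^\circ)_{x0}\|^{1/4}$.
In $G-G^\circ=G^\circ(D^\circ-D)G$ only bad cells contribute.
Taking for $\Phi$ the indicator of a bad cell, Eq.~\eqref{eq:dec} gives
\[
h\le C\rho\nu\sqrt q\;a*g,\qquad g\le a+h,
\]
where $*$ is convolution.
Since $\sum_xa(x)e^{\mu|x|/8}\le Z^C$ and $g$ is bounded, the iteration converges when $b$ is large.
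It yields
\[
g(x)\le Z^Ce^{-\mu|x|/8},\qquad h(x)\le Z^C\sqrt q\,e^{-\mu|x|/8}.
\]
The first bound is the mobility gap.

Next, $\EE\|(G-G^\circ)_{x0}\|\le C|\im z|^{-3/4}h(x)$, which is integrable along $\Gamma$.
By (F1), $E$ is almost surely not an eigenvalue, so the contour formula also holds for $F_E$.
As $\|F_E-F_E^\circ\|\le1$, we find
\[
\EE\|(F_E-F_E^\circ)_{x0}\|_\HS^2\le Z^C\sqrt q\,e^{-\mu|x|/8}.
\]
Equation~\eqref{eq:CT} gives $\|[X_j,F_E^\circ]\|\le Z^C$.
We replace the three projectors in Eq.~\eqref{eq:Ch} one at a time, starting with those in commutators, and use the Cauchy-Schwarz inequality.
The result is $|\Ch(F_E)-\mathcal C|\le Z^Cq^{1/4}$, which proves the criterion.

A change of $\cU$ by at most $\gamma/4$ in norm preserves the assumed gap with $\gamma/2$ in place of $\gamma$, and $\mathcal C$ is constant along such a deformation.
Both constructions below satisfy Eq.~\eqref{eq:crit} with room to spare, so the plateau persists on an open set of angles.

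\sect{Spreading of wave packets in $d\ge2$}
We now derive Eq.~\eqref{eq:main} from $|\Ch(F_E)|\ge1/2$ on an interval.
In $d=2$, delocalization is known to follow from the integrality of $\Ch$~\cite{bellissard,gks}.
Fact (F4) gives no integrality for $d>2$, so we use (F3) instead, in the spirit of its application to the ac conductivity~\cite{klm}.
The idea is that a narrow energy window rarely holds two states in the same region, and a single localized state carries no Chern number.

Define
\[
m_R(t)=\sum_{|x|>R}|x|^2I_t(x),\quad
\kappa_T(t)=\frac{T[1-\cos(t/T)]}{\pi t^2}.
\]
We claim that for some $c>0$ and all large $T$,
\begin{equation}
\int\kappa_T(t)\,m_R(t)\,dt\ge\frac1{16\pi},\qquad R=cT^{1/(d+2)}.\label{eq:spread}
\end{equation}
We may assume that the integral is finite.
Cut the energy axis into intervals $J_n$ of length $1/T$, with a uniformly random offset, and put $\Pi_n=1_{J_n}(H)\Theta$.
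Two energies fall in the same interval with probability $(1-T|E-E'|)_+$, which is the Fourier transform of $\kappa_T$.
The integral in Eq.~\eqref{eq:spread} is thus the offset average of $\sum_nt_n$, where
\[
t_n=\sum_{|x|>R}|x|^2\,\EE\|(\Pi_n)_{x0}\|_\HS^2 .
\]
In particular all $\Ch(\Pi_n)$ are defined for almost every offset.

With $X_+=X_1+iX_2$, Eq.~\eqref{eq:Ch} can be written as
\[
\Ch(\Pi)=\pi\|\Pi^\perp X_+\Pi\|_2^2-\pi\|\Pi X_+\Pi^\perp\|_2^2 .
\]
This is additive over orthogonal projectors, because the cross terms cancel.
For large $T$ one of the cuts lies in the plateau, so $\sum_n|\Ch(\Pi_n)|\ge1/2$.

Fix $\Pi=\Pi_n$ and $v=v_o\neq0$, and let $\Pi'=\Pi-|v\rangle\langle v|/\|v\|^2$, which is again a projector.
The number $\langle X_1v|v\rangle\langle v|X_2v\rangle$ is real, so
\begin{align*}
|\im&\langle X_1v|\Pi|X_2v\rangle|\le\tfrac12\sum_{j=1,2}\|\Pi'X_jv\|^2\\
&\le R^2\!\!\sum_{\alpha:\,|x_\alpha|\le R}\!\!\|v\|^2\Pi'_{\alpha\alpha}
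+\sum_{|x|>R}|x|^2\|v(x)\|^2 .
\end{align*}
In the second step we split $X_jv$ at radius $R$ and bounded $\Pi'1_{|x|\le R}$ by its Hilbert-Schmidt norm.
Now $\|v\|^2\Pi'_{\alpha\alpha}=\Pi_{oo}\Pi_{\alpha\alpha}-|\Pi_{o\alpha}|^2$ is a principal minor of $\Pi$.
If $E$ is the midpoint of $J_n$, then $0\le\Pi\le T^{-1}\im G(E+i/2T)$.
Determinants are monotone on positive matrices, so by (F3) the minor has average at most $\pi^2\rho^2/T^2$.
At most $2T+2$ intervals contribute.
Hence
\[
\tfrac12\le C\nu^2\rho^2R^{d+2}/T+4\pi\sum_nt_n .
\]
Choosing $c$ so that the first term is at most $1/4$ proves Eq.~\eqref{eq:spread}.

Let $\beta=(\ell-2)/(d+2)\in(0,1)$.
Since $m_R\le R^{2-\ell}M_\ell$, Eq.~\eqref{eq:spread} gives $\int\kappa_TM_\ell\,dt\ge c'T^\beta$.
The moments are even in $t$ and locally bounded, since $\Theta$ belongs to an isolated part of the spectrum.
Also $\kappa_T\le1/T$ and $\int\kappa_T|t|^\beta dt=CT^\beta$.
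If $M_\ell(t)$ were $o(t^\beta)$, the integral would be $o(T^\beta)$.
This proves the second part of Eq.~\eqref{eq:main}.

For the first part, suppose that $M_2$ is bounded.
The unitary group $U_t=e^{-iHt}\Theta+1-\Theta$ then has $b_t=U_t^\dagger[X_j,U_t]$ bounded in $\|\cdot\|_2$, and
\[
b_{t+t'}=b_t+U_t^\dagger b_{t'}U_t .
\]
As usual for a bounded cocycle, we average over ever longer intervals of $t'$ and take a weak limit point $Y$ of the averages.
This gives $[X_j,U_t]=[U_t,Y]$.
Approximate $Y$ within $\delta$ in $\|\cdot\|_2$ by a bounded covariant $Y'$ of finite range $r'$.
Entries of $[U_t,Y']$ beyond distance $R$ involve only entries of $U_t$ beyond $R-r'$, whose total norm is at most $C/(R-r')$.
The part of $[X_j,U_t]$ beyond $R$ therefore has norm at most $2\delta+C\|Y'\|/(R-r')$, for all $t$ and each $j$.
Thus $\sup_tm_R(t)\to0$ as $R\to\infty$, contradicting Eq.~\eqref{eq:spread}.

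It remains to construct lattices that meet the criterion with $\mathcal C=\pm1$.

\sect{Transition for box disorder}
Each cell consists of two identical groups of orbitals $|j,l\rangle$, with $1\le j\le N$ and $0\le l\le N$.
Thus $\nu=2N(N+1)$.
For a small $\eta>0$, define in each group
\begin{gather*}
|\beta_j\rangle=\frac1{\sqrt N}\sum_{l\ge1}|j,l\rangle,\\
|f_j\rangle=\eta|j,0\rangle+\sqrt{1-\eta^2}\,|\beta_j\rangle,\\
|\psi\rangle=\frac1{\sqrt N}\sum_j|j,0\rangle,\qquad
|\phi\rangle=\frac1{\sqrt N}\sum_j|\beta_j\rangle .
\end{gather*}
The space $\cF=\{\sum_jc_j|f_j\rangle:\sum_jc_j=0\}$ is orthogonal to $\psi$ and $\phi$.
Put $|\pm\rangle=(|\psi\rangle\pm|\phi\rangle)/\sqrt2$.
At zero angles we let the lower band be spanned by $\cF$ and $(i|+\rangle+|-\rangle)/\sqrt2$ in every group.

We then apply $V=U_{d+1}\cdots U_1$, with the two $|+\rangle$ states of a cell as the modes $a,b$.
As before, $U_i$ has direction $i-1$ and zero phases.
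The spaces $\cF$ are untouched.
The other two lower band states of each cell turn into compact states $|g\rangle$, whose matrix of overlaps $\langle\psi|g\rangle$ is
\begin{equation}
B=\tfrac12(1+iV),\qquad B^\dagger B=\tfrac12(1-\im V).
\end{equation}
Take $\theta_1=\theta_2=\theta_3=\pi/4$ and $\sum_{i>3}|\theta_i|\le\pi/8$.
The angle $\omega$ is the distance from the identity on the unit sphere $\mathrm{SU}(2)$, so each extra LUT changes it by at most $|\theta_i|$.
By Eq.~\eqref{eq:omega}, $\sin\omega\ge s_0$ for an absolute $s_0>0$.
The two bands of $B^\dagger B$ therefore keep their Chern numbers $\pm1$.

Let $\bar\sigma^2=1/12$ be the variance of the box distribution, and fix $\eta=\bar\sigma s_0/24$.
In each group consider the $N+2$ sample means
\[
\bar\varepsilon=\frac1N\sum_j\varepsilon_{j0},\qquad
\frac1N\sum_j\varepsilon_{j0}^2,\qquad
\frac1N\sum_{l\ge1}\varepsilon_{jl}.
\]
We call a cell good if all its sample means are within $\eta^2$ of their expectations.
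Hoeffding's inequality gives
\begin{equation}
q\le4(N+2)\,e^{-2N\eta^4}.\label{eq:qA}
\end{equation}

Restrict $D$ to the span of $\psi$, $\phi$ and $\cF$ in a group of a good cell.
The orbitals with $l\ge1$ enter only through $\langle\beta_j|D|\beta_j\rangle$ and contribute at most $\eta^2$ in norm.
The orbitals with $l=0$ give diagonal blocks of norm at most $\eta^2$.
They also couple $\psi$ to the vector
\[
\frac\eta{\sqrt N}\sum_j(\varepsilon_{j0}-\bar\varepsilon)|f_j\rangle=\eta\hat\sigma|\chi\rangle\in\cF .
\]
Here $\chi$ is normalized and $\hat\sigma^2$ is the sample variance, so $|\hat\sigma-\bar\sigma|\le2\eta^2/\bar\sigma\le\eta$.
The direction of $\chi$ is random, but the strength of the coupling has self-averaged.
Summing the three errors,
\begin{equation}
\|PD^\circ P-H_{\rm eff}\|\le3\eta^2,\quad
H_{\rm eff}=\eta\bar\sigma\begin{pmatrix}0&B^\dagger\\B&0\end{pmatrix}.\label{eq:Heff}
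\end{equation}
The matrix is written in the basis $(g,\chi)$, and $H_{\rm eff}$ vanishes on the rest of the lower band.

Up to a random isometry within each cell, $H_{\rm eff}$ is periodic.
Its dispersive bands are $\pm\eta\bar\sigma\sqrt{(1\pm\sin\omega)/2}$, with independent signs.
The energy $E_0=-\eta\bar\sigma/\sqrt2$ is at distance at least $\eta\bar\sigma s_0/4=6\eta^2$ from the spectrum.
Exactly one band lies below $E_0$.
Its eigenvectors are $(w,-Bw/\|Bw\|)/\sqrt2$, with $w$ in the upper band of $B^\dagger B$, so its Chern number is $\pm1$.

By Eq.~\eqref{eq:Heff}, the gap stays open on the straight line from $H_{\rm eff}$ to $PD^\circ P$.
The hypotheses of the criterion hold with $\gamma=2\eta^2$ and $\mathcal C=\pm1$.
Since $Z=O(N^2)$, Eq.~\eqref{eq:qA} implies Eq.~\eqref{eq:crit} for large $N$ and $\Lambda$.
This proves the theorem for class (A).

\sect{Transition in two band lattices}
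For $\nu=2$ the self-averaging has to take place over many cells.
We first take $d=2$.
With a small probability $p$ an orbital is an \emph{impurity}, with energy uniform in $[1-p^2,1]$.
Otherwise its energy is uniform in $[0,p^2]$.
If $\xi$ projects on the impurities, then $D=\xi+O(p^2)$.
All error terms below refer to the operator norm as $p\to0$.

We set $P_a=\sum_x|a_x\rangle\langle a_x|$ and $\cU=\cU_0V_m$.
The factor $\cU_0$ consists of an LUT of direction $0$ followed by one of direction $1$.
Both have $\cos2\theta=\sqrt p$.
The second has $\bar\varphi=-\pi/2$, and the other phases vanish.
The projector $P_0=\cU_0P_a\cU_0^\dagger=(1+\bm n_0\cdot\bm\sigma)/2$ has
\begin{equation}
n_{0z}=p+(1-p)\sin k_1 .\label{eq:n0}
\end{equation}
Its diagonal entries in real space are $(1\pm p)/2$.
It connects only \emph{neighbors}, by which we mean orbitals in the same row at most two columns apart.

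The factor $V_m$ changes this projector only very near $K_\pm$.
We build it with Grover's fixed point recursion~\cite{grover}, starting from Eq.~\eqref{eq:V}:
\[
V_0=V,\quad V_{m+1}=V_m\Omega V_m^\dagger\Omega V_m,\quad\Omega=e^{i\pi\sigma_z/6}.
\]
Each $V_m$ is a product of $O(3^m)$ LUT.
Direct multiplication shows that its first column $w$ evolves as
\[
(w_1,w_2)\mapsto\big(w_1(e^{i\pi/3}+|w_2|^2),\;w_2|w_2|^2\big).
\]
Thus $w_1$ keeps the zeros and winding numbers of $V_{11}$, while
\[
|w_2|=(1-|V_{11}|^2)^{3^m/2}\le e^{-c\,3^m|k-K|^2},
\]
with $K$ the nearer of $K_\pm$.
We choose $p=3^{-m/4}$ and $m$ large.
Then $\delta P=P-P_0$ obeys
\begin{equation}
\|\delta P(k)\|=|w_2|\le e^{-c|k-K|^2/p^4}.\label{eq:pocket}
\end{equation}

The impurity states will turn out to be governed by
\begin{equation}
\mathsf h=\tfrac12\sigma_z+\delta P=\tfrac12\bm d\cdot\bm\sigma,\qquad
\bm d=\hat{\bm z}+\bm n-\bm n_0,
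\end{equation}
where $\bm n$ is the Bloch vector of $P$.
By Eq.~\eqref{eq:n0}, $|\bm n_0\mp\hat{\bm z}|\le1/4$ on small fixed discs around $K_\pm$.
Outside the discs $\bm d=\hat{\bm z}+o(1)$.
On the disc around $K_-$, $\bm d$ is within $1/4$ of $2\hat{\bm z}+\bm n$, so $d_z\ge3/4$.
On the disc around $K_+$ it is within $1/4$ of $\bm n$.
There $\bm n$ is the Bloch vector of $w$, up to a rotation close to one about $\hat{\bm z}$.
That vector covers the south pole once, at the zero of $w_1$.
Hence $|\bm d|\ge3/4$ everywhere, and the bands of $\mathsf h$ have Chern numbers $\pm1$.
The trivial field $\bm n$ contains a skyrmion and an antiskyrmion, and $\bm d$ retains only one of them.

We apply the criterion with $L\times L$ blocks as cells, where $L$ is the multiple of $4$ nearest to $p^{-3/4}$.
An impurity is \emph{exceptional} if it neighbors another impurity of its block, or lies in the first or last two columns of the block.
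Fix an integer $j$.
A block is good if two conditions hold.
First, it has at most $j$ exceptional impurities.
Second, for each orbital type and column parity, its number of impurities is $pL^2/2$ up to a relative error $p^{1/8}$.

By the Chernoff bound the second condition fails with probability at most $Ce^{-cp^{-1/4}}$.
If the first fails, there is a set of $i\in\{j,j+1\}$ impurities, each lying in an edge column or having a neighbor in the set.
There are at most $C_jL^i$ such sets of orbitals, because an isolated member has $O(L)$ positions and a larger connected component has $O(L^2)$.
Therefore
\begin{equation}
q\le C_j\,p^{j/4}.\label{eq:qB}
\end{equation}

Let $\Pi_B$ project on the span of the waves $e^{iK_\pm\cdot x}$, each restricted to one block and one orbital type.
Split a vector $f$ according to which of $K_\pm$ is nearer in momentum space, and write each part as a wave times an envelope.
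The Poincar\'e inequality for the envelope on each block gives $\|(1-\Pi_B)f\|\le CL\,\||k-K|\hat f\|$.
With Eq.~\eqref{eq:pocket},
\begin{equation}
\|(1-\Pi_B)\,\delta P\|\le CLp^2=o(p).\label{eq:poinc}
\end{equation}
Consequently $\mathsf h=\Pi_B\mathsf h\Pi_B\oplus\frac12(1-\Pi_B)\sigma_z+o(1)$.
The second summand acts within blocks and carries no Chern number.
On the range of $\Pi_B$, the first summand thus has no spectrum in $(-\frac13,\frac13)$, and its positive part has Chern number $\pm1$.

Now let all blocks be good.
Write $\xi=\xi'+\xi''$, where $\xi''$ projects on the exceptional impurities.
The others have no impurity neighbors, so
\[
\xi P_0\xi=\tfrac12\xi'(1+p\sigma_z)\oplus\xi''P_0\xi'' .
\]
For each block and orbital type, $\Pi_B\xi'\Pi_B$ is a $2\times2$ matrix.
Its diagonal and off-diagonal entries are $(N_{\rm e}\pm N_{\rm o})/L^2$, where $N_{\rm e}$ and $N_{\rm o}$ count nonexceptional impurities in even and odd columns.
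So $\Pi_B\xi'\Pi_B=p\,\Pi_B+o(p)$, while $\|\xi''\Pi_B\|^2\le Cj/L^2=o(p)$.
It follows that
\[
\xi\Pi_B=\sqrt p\,\iota+o(\sqrt p),\qquad\iota=\xi'\Pi_B(\Pi_B\xi'\Pi_B)^{-1/2}.
\]
The map $\iota$ is an isometry on the range of $\Pi_B$, acts within blocks and commutes with $\sigma_z$.
Using Eq.~\eqref{eq:poinc}, we obtain on the range of $\xi$
\begin{equation}
\frac{\xi P\xi-\frac12}{p}=\iota\,\mathsf h\,\iota^\dagger\oplus\frac{\sigma_z}2\oplus\frac{\xi''P_0\xi''-\frac12}{p}+o(1).\label{eq:imp}
\end{equation}
The summands act on the range of $\iota$, on its complement in the range of $\xi'$, and on the range of $\xi''$.

The last summand splits into clusters of neighboring impurities.
A cluster cannot cross a good block, so it has at most $2j$ members, and only finitely many shapes occur.
For each shape the eigenvalues $\lambda$ of $P_0$ restricted to the cluster are analytic in $\sqrt p$.
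Hence $(\lambda-\frac12)/p$ has a finite or infinite limit as $p\to0$.
Choose $e_0\in(-\frac14,\frac14)$ different from all these limits.
By Eq.~\eqref{eq:imp}, $\xi P\xi$ has no spectrum within $c_jp$ of $E_0=\frac12+pe_0$.
The last two summands are direct sums of finite matrices of bounded extent.
For these Eq.~\eqref{eq:Ch} reduces to traces of commutators and vanishes.
So the projector of $\xi P\xi$ above $E_0$ has Chern number $\pm1$.

The operators $\xi P\xi$ and $P\xi P$ have the same nonzero spectrum.
Their projectors above $E_0$ are related by the partial isometry $P\xi\,(\xi P\xi)^{-1/2}1_{(E_0,\infty)}(\xi P\xi)$, which decays exponentially because of the gap.
By (F4) they have the same Chern number.
Since $\Ch(P)=0$ and $D^\circ=\xi+O(p^2)$, the hypotheses of the criterion hold with $\mathcal C=\mp1$ and $\gamma=c_jp/2$.

A block has $2L^2$ orbitals, $r=O(p^{-4})$ and $\rho=p^{-2}$.
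Thus $Z\le p^{-10}$ for small $p$.
We fix $j>40b$ and then take $m$ large.
Equation~\eqref{eq:qB} implies Eq.~\eqref{eq:crit} for large $\Lambda$.

For $d>2$ we repeat the construction in every plane, with blocks one plane thick, and add one LUT along each remaining direction.
The criterion holds when the added angles vanish, and therefore when they are small.
This proves the theorem for class (B).

\sect{Conclusions}
We have proved that infinitesimal onsite disorder produces both localized and delocalized dynamics on a single ABF manifold, in every dimension $d\ge2$.
The clean spectrum and the disorder distribution stay fixed across the transition, and only the LUT angles change.
The localization found in Ref.~\cite{cadez} for $d=2$ is therefore not a general property of ABF lattices.
It fails for box disorder when the unit cell is large enough.
It also fails for two bands, with more LUT and a suitable distribution.
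The latter case gives a two band example of the effect studied in Ref.~\cite{liu}, with no Chern band in the clean system.

Our lattices break time reversal symmetry and need either a very large cell or very many LUT.
We have not optimized these numbers.
The delocalization is dynamical, in the sense of Eq.~\eqref{eq:main}.
It may be carried by isolated critical energies, as in the quantum Hall effect, and we do not prove diffusion or absolutely continuous spectrum.
For the real two band lattice of Ref.~\cite{cadez} in $d=3$, our argument establishes the insulating phase, while a proof of its metallic phase remains open.

\end{document}
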